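\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}

\title[The Hartogs--Bochner extension for monogenic functions]{A short proof of the Hartogs--Bochner extension for monogenic functions of several vector variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30G35; 35N10; 58J10}
\keywords{several Dirac operators; tangentially monogenic functions; Hartogs--Bochner extension; Dirac complex}

\begin{abstract}
Shi and Wang proved that a smooth tangentially monogenic function on the boundary of a bounded domain in $\mathbb R^{kn}$, $k\geq2$, with connected exterior is the boundary value of a monogenic function which is smooth up to the boundary. Their proof goes through the Dirac complex and its fourth order Hodge Laplacians. We give an elementary proof that uses neither. The extension is an explicit quadratic Taylor polynomial, corrected by a Newtonian potential in one vector variable. In an independent section we also give a short proof that the first three operators of the Dirac complex form an elliptic complex.
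\end{abstract}
\maketitle

\section{Introduction}
Monogenic functions of several vector variables play in Clifford analysis the part that holomorphic functions play on $\mathbb C^k$. Let $\mathbf x=(\mathbf x_0,\dots,\mathbf x_{k-1})\in\mathbb R^{kn}$, with $\mathbf x_A=(x_{A1},\dots,x_{An})$, and let $\partial_{Aj}=\partial/\partial x_{Aj}$. Let $\mathbb S^\pm$ be the spinor modules, identified when $n$ is odd, and let $\gamma_j:\mathbb S^\pm\to\mathbb S^\mp$ be Dirac matrices, so that $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. Put
\[
\nabla_A=\sum_{j=1}^n\gamma_j\partial_{Aj},\qquad \mathcal D_0f=(\nabla_0f,\dots,\nabla_{k-1}f).
\]
An $\mathbb S^+$-valued function $f$ is \emph{monogenic} if $\mathcal D_0f=0$. The operators
\[
\Delta_A:=\nabla_A^2=-\sum_{j=1}^n\partial_{Aj}^2,\qquad \Delta:=\sum_{A=0}^{k-1}\Delta_A
\]
are scalar. In particular, a distribution annihilated by $\mathcal D_0$ is harmonic, and hence real analytic.

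Hartogs' phenomenon was established by Pertici \cite{P88} for several quaternionic variables, by Ren and H.~Wang \cite{RW} in the Clifford setting, and by Xu, Ding and H.~Wang \cite{XDW} over alternative algebras. Extension from a hypersurface requires tangential equations. In the quaternionic case these were studied by Pertici \cite{P91}, by Maggesi, Pertici and Tomassini \cite{MPT}, and by W.~Wang \cite{W}. For two vector variables, Shi, Wang and Wu \cite{SWW} obtained an extension theorem under an additional moment condition. Shi and Wang \cite{SW} then introduced \emph{tangentially monogenic} functions, whose definition is recalled in \eqref{tm} below, and proved the following theorem for all $k\geq2$ and all $n$.

\begin{thm}\label{main}
Let $k\geq2$, and let $\Omega\subset\mathbb R^{kn}$ be a bounded domain with smooth boundary and connected exterior $\mathbb R^{kn}\setminus\overline\Omega$. Every smooth tangentially monogenic function $f$ on $\partial\Omega$ is the restriction of a function $\tilde f\in C^\infty(\overline\Omega,\mathbb S^+)$ that is monogenic in $\Omega$.
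\end{thm}

The proof in \cite{SW} has two parts. In the first, the zero Cauchy data of the compatibility operator $\mathcal D_1$ are determined, and $f$ is extended by Whitney's theorem so that $\mathcal D_0$ of the extension is flat on $\partial\Omega$. In the second, the equation $\mathcal D_0u=g$ is solved under the condition $\mathcal D_1g=0$. This uses the next operator $\mathcal D_2$, the ellipticity of the resulting complex, and singular integral estimates for its Hodge Laplacians.

We bypass both parts. The tangential equations show at once that a quadratic Taylor polynomial $U$ of $f$ has $\mathcal D_0U$ vanishing to second order on $\partial\Omega$. Let $\chi$ be the characteristic function of $\Omega$. Second order vanishing is exactly what is needed to move $\chi$ through the identity $\nabla_A\Delta_0U=\Delta_0\nabla_AU$, and this leads to the formula
\[
\tilde f=U-E*_0(\chi\Delta_0U).
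\]
Here $E$ is the fundamental solution of $\Delta_0$ on $\mathbb R^n$, and $*_0$ denotes convolution in $\mathbf x_0$. Beyond calculus with distributions, we use only the fundamental solution of the Laplacian and the analyticity of harmonic distributions. No result of \cite{SW} is used.

The ingredients have a history. Cutting off an approximate extension and correcting it by a convolution in one variable is the method of Ehrenpreis \cite{E}, in the form that H\"ormander gave it for Bochner's theorem \cite[Theorem 2.3.2$'$]{H}. Compactly supported corrections also underlie the Hartogs theorems of \cite{P88,RW,XDW}. The commutation of $\Delta_0$ with $\nabla_A$ is the known source of the compatibility conditions \cite{MPT,SWW}. The link between the tangential equations and second order vanishing appears in \cite{MPT} for two quaternionic variables and in \cite{SW} in general, and it is remarked in \cite{SW} that a finite order of vanishing should suffice. Our contribution is to apply the commutation directly to the explicit function $U$. No compatibility operator, solvability theorem or flat extension is then needed.

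Although the Dirac complex has dropped out of the proof of Theorem \ref{main}, its ellipticity, which is the other theorem announced in the introduction of \cite{SW}, also has a short proof. The spaces and operators are recalled in Section \ref{sec:ell}.

\begin{thm}\label{ell}
Let $k\geq3$ and $\mathcal D_2=(\mathcal D_2',\mathcal D_2'')$. Then $\mathcal D_1\mathcal D_0=0$ and $\mathcal D_2\mathcal D_1=0$. At every $\xi\in\mathbb R^{kn}\setminus\{0\}$, the symbols $\sigma_j$ of $\mathcal D_j$ satisfy
\[
\ker\sigma_0=0,\qquad \ker\sigma_1=\operatorname{Im}\sigma_0,\qquad \ker\sigma_2=\operatorname{Im}\sigma_1.
\]
\end{thm}

In Section 2 we construct $U$, and in Section 3 we prove Theorem \ref{main}. Section 4 proves Theorem \ref{ell} and is independent of Sections 2 and 3.

\section{Tangentially monogenic functions}
\subsection{The tangential equations}
If $\phi$ is a smooth defining function of $\partial\Omega$, we write $O(\phi^m)$ for a product of $\phi^m$ and a smooth function. The meaning does not depend on $\phi$, and a smooth function is $O(\phi)$ exactly when it vanishes on $\partial\Omega$.

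Near a boundary point, renumber the vector variables, and the coordinates of $\mathbb R^n$ together with the $\gamma_j$, so that we can take $\phi=x_{01}-\rho$ with $\rho$ independent of $x_{01}$. Put
\[
\nu_A=\nabla_A\phi=\sum_j(\partial_{Aj}\phi)\gamma_j.
\]
Since $\nu_0^2=-\sum_j(\partial_{0j}\phi)^2\leq-1$ is a nonzero scalar, $\nu_0$ is invertible. Define
\[
Z_A=\nabla_A-\nu_A\nu_0^{-1}\nabla_0,\qquad T=\nu_0^{-1}\nabla_0-\partial_{01}.
\]
Then $Z_0=0$ and
\begin{equation}\label{split}
\nabla_A=Z_A+\nu_A(T+\partial_{01}).
\end{equation}
The coefficients of $Z_A$ and $T$ do not depend on $x_{01}$. Both operators commute with multiplication by $\phi$, because $\nabla_A(\phi a)=\nu_Aa+\phi\nabla_Aa$ and $\partial_{01}\phi=1$.

In such a chart we regard $f\in C^\infty(\partial\Omega,\mathbb S^+)$ as a function independent of $x_{01}$. Following \cite[Section 4.4]{SW}, we call $f$ \emph{tangentially monogenic} if near each boundary point
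\begin{equation}\label{tm}
Z_Af=0,\qquad Z_ATf=0,\qquad A=1,\dots,k-1.
\end{equation}
These are the components of the equation $\mathscr D_0f=0$ of \cite{SW}.

\subsection{An extension that is monogenic to second order}
\begin{lem}\label{jet}
A tangentially monogenic $f$ has an extension $U\in C^\infty(\mathbb R^{kn},\mathbb S^+)$ such that $\nabla_AU=O(\phi^2)$ for all $A$.
\end{lem}
\begin{proof}
In a chart, take
\[
U=f-\phi\,Tf+\tfrac12\phi^2\,T^2f.
\]
The functions $T^jf$ are independent of $x_{01}$, so $(T+\partial_{01})U$ telescopes to $\frac12\phi^2T^3f$. By \eqref{tm}, $Z_AU=\frac12\phi^2Z_AT^2f$. Hence $\nabla_AU=O(\phi^2)$ by \eqref{split}.

Cover $\partial\Omega$ by finitely many charts, with local extensions $U_\alpha$ of this kind. On an overlap, $U_\alpha-U_\beta=\phi a$ with $a$ smooth. Applying $\nabla_0$ gives $\nu_0a=0$ on $\partial\Omega$, so $U_\alpha-U_\beta=O(\phi^2)$. Choose smooth cutoffs $\psi_\alpha$, compactly supported in the charts, with $\sum\psi_\alpha=1$ near $\partial\Omega$, and put $U=\sum\psi_\alpha U_\alpha$. Then $U=f$ on $\partial\Omega$, and near a boundary point of the chart $\beta$,
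\[
\nabla_AU=\sum_\alpha\psi_\alpha\nabla_AU_\alpha+\sum_\alpha(\nabla_A\psi_\alpha)(U_\alpha-U_\beta)=O(\phi^2).\qedhere
\]
\end{proof}

\section{The Hartogs--Bochner extension}
From now on $\phi$ is a global defining function with $|\operatorname{grad}\phi|=1$ on $\partial\Omega$, and derivatives are taken in the sense of distributions on $\mathbb R^{kn}$. For smooth $h$, the divergence theorem gives
\begin{equation}\label{cut}
\partial_{Aj}(\chi h)=\chi\,\partial_{Aj}h\qquad\text{if } h=O(\phi).
\end{equation}
Thus a second order operator passes through $\chi$ when $h=O(\phi^2)$.

\subsection{Smoothness up to the boundary}
The next lemma is a classical fact about the scalar Laplacian. We include the standard argument.

\begin{lem}\label{reg}
Let $u$ be continuous with compact support, and suppose that $\Delta u=\chi h$ with $h\in C^\infty(\mathbb R^{kn})$. Then $u|_{\overline\Omega}\in C^\infty(\overline\Omega)$.
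\end{lem}
\begin{proof}
Fix $m$. For smooth $a$ and $j\geq0$,
\[
\Delta(\phi^{j+2}a)=-(j+1)(j+2)\phi^ja+O(\phi^{j+1}).
\]
Using this for $j=0,\dots,m$ in turn, we find $p=O(\phi^2)$ with $h-\Delta p=O(\phi^{m+1})$. The function $v=u-\chi p$ has compact support, and $\Delta v=\chi(h-\Delta p)\in C_c^m$ by \eqref{cut}. So $v$ is the convolution of a $C^m_c$ function with the locally integrable fundamental solution of $\Delta$, and therefore $v\in C^m$. On $\overline\Omega$ we have $u=v+p$.
\end{proof}

\subsection{Construction of the extension}
\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be given by Lemma \ref{jet}. Then $\nabla_AU=O(\phi^2)$, and so $\Delta_0U=\nabla_0(\nabla_0U)=O(\phi)$. Since $\Delta_0$ is scalar, \eqref{cut} gives
\begin{equation}\label{key}
\nabla_A(\chi\Delta_0U)=\chi\nabla_A\Delta_0U=\chi\Delta_0\nabla_AU=\Delta_0(\chi\nabla_AU).
\end{equation}
Let $E\in L^1_{\rm loc}(\mathbb R^n)$ be the usual fundamental solution of $\Delta_0$. Write $\mathbf x'=(\mathbf x_1,\dots,\mathbf x_{k-1})$ and set
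\[
u(\mathbf x_0,\mathbf x')=\int_{\mathbb R^n}E(\mathbf y)\,(\chi\Delta_0U)(\mathbf x_0-\mathbf y,\mathbf x')\,{\rm d}\mathbf y.
\]
The function $\chi\Delta_0U$ is continuous and compactly supported. Hence $u$ is continuous, and it vanishes for large $|\mathbf x'|$. Both sides of \eqref{key} have compact support, and convolving them with $E(\mathbf x_0)\otimes\delta(\mathbf x')$ yields
\begin{equation}\label{sol}
\nabla_Au=\chi\nabla_AU,\qquad A=0,\dots,k-1.
\end{equation}

In particular, $u$ is monogenic, and so real analytic, on the connected open set $\mathbb R^{kn}\setminus\overline\Omega$. As $k\geq2$, the region where $|\mathbf x'|$ is large is a nonempty open part of this set. Therefore $u=0$ outside $\overline\Omega$, and by continuity $u=0$ on $\partial\Omega$.

It follows that $\tilde f=U-u$ equals $f$ on $\partial\Omega$, and it is monogenic in $\Omega$ by \eqref{sol}. Finally, \eqref{sol} and \eqref{cut} give
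\[
\Delta u=\sum_A\nabla_A(\chi\nabla_AU)=\chi\Delta U,
\]
so $\tilde f\in C^\infty(\overline\Omega,\mathbb S^+)$ by Lemma \ref{reg}.
\end{proof}

\begin{rem}\rm
The extension is harmonic, so it is unique by the maximum principle. The equations \eqref{tm} are also necessary. Indeed, if $F$ is monogenic and smooth up to the boundary, then $Z_AF=0$. Moreover $TF=-\partial_{01}F$ is again monogenic, so $Z_ATF=0$. These equations restrict to $\partial\Omega$ because $Z_A$ and $T$ commute with multiplication by $\phi$.
\end{rem}

\section{Ellipticity of the short Dirac complex}\label{sec:ell}
\subsection{The operators and their symbols}
We use the definitions of \cite{SW}. Square brackets denote skew-symmetrization, with weight $\frac12$, in the two indices that are not underlined, and $\sum_{(\cdots)}$ is the sum over all permutations of the listed indices. Let $\mathcal V_0=\mathbb S^+$ and $\mathcal V_1=\mathbb C^k\otimes\mathbb S^-$. Let $\mathcal V_2$ consist of the $\mathbb S^-$-valued tensors with
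\[
h_{[A\underline BC]}+h_{[A\underline CB]}=\tfrac32h_{ABC}.
\]
The left side is symmetric in $B,C$, so this condition is equivalent to
\begin{equation}\label{V2}
h_{ABC}=h_{ACB},\qquad h_{ABC}+h_{BCA}+h_{CAB}=0.
\end{equation}
With $\Delta_{BC}=\nabla_B\nabla_C+\nabla_C\nabla_B$, the operators on $\mathcal V_1$-valued functions $F$ and on $\mathcal V_2$-valued functions $h$ are
\begin{align*}
(\mathcal D_1F)_{ABC}&=\sum_{(B,C)}\nabla_{[A}\nabla_{\underline B}F_{C]},\\
(\mathcal D_2'h)_{DABC}&=\sum_{(A,D),(B,C)}\big(\nabla_Dh_{[A\underline BC]}+\nabla_Bh_{[C\underline DA]}\big),\\
(\mathcal D_2''h)_{EDABC}&=\frac12\sum_{(D,B,C)}\big(2\nabla_{[E}\nabla_{\underline D}h_{A]BC}+\nabla_D\nabla_{[E}h_{A]BC}+\Delta_{BC}h_{[E\underline DA]}\big).
\end{align*}
Only the kernel of $\mathcal D_2$ enters Theorem \ref{ell}, so we simply regard $\mathcal D_2h$ as a pair of tensors.

Fix $\xi\neq0$. We view tensors as multilinear forms on $\mathbb R^k$, and let lower case subscripts denote vectors of $\mathbb R^k$. Put $X_a=-\mathbf i\sum_{A,j}a_A\xi_{Aj}\gamma_j$. Then $X_s^2=\sum_j(\sum_As_A\xi_{Aj})^2$ is a scalar, and hence so is $X_bX_c+X_cX_b$. Call $s$ \emph{regular} if $X_s^2\neq0$. Regular vectors form the complement of a proper subspace of $\mathbb R^k$. Expanding the brackets, and using the defining relation of $\mathcal V_2$ for $\sigma_2'$, we get $(\sigma_0\vartheta)_a=X_a\vartheta$ and
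\begin{align}
2(\sigma_1\eta)_{abc}&=X_aX_b\eta_c+X_aX_c\eta_b-(X_bX_c+X_cX_b)\eta_a,\label{s1}\\
\tfrac23(\sigma_2'h)_{dabc}&=X_dh_{abc}+X_ah_{dbc}+X_bh_{cda}+X_ch_{bda},\label{s2}\\
\tfrac23(\sigma_2''h)_{esass}&=P_eh_{ass}-P_ah_{ess}+2X_s^2(h_{esa}-h_{ase}),\label{s3}
\end{align}
where $P_a=2X_aX_s+X_sX_a$. The tensor \eqref{s1} visibly satisfies \eqref{V2}.

\subsection{Exactness of the symbol sequence}
The idea is to subtract an element of the image so that a contraction with a regular vector vanishes.

\begin{proof}[Proof of Theorem \ref{ell}]
The operators $\mathcal D_0,\mathcal D_1,\mathcal D_2',\mathcal D_2''$ are homogeneous with constant coefficients, so it is enough to prove the three statements about symbols. Let $s$ be regular. As $X_s$ is invertible, $\sigma_0$ is injective. As $X_bX_c+X_cX_b$ is scalar, \eqref{s1} gives $\sigma_1\sigma_0=0$.

Let $h=\sigma_1\eta$. Subtracting $\sigma_0(X_s^{-1}\eta_s)$ from $\eta$ does not change $h$, and makes $\eta_s=0$. With this normalization, \eqref{s1} gives
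\begin{equation}\label{norm}
h_{ass}=-X_s^2\eta_a,\qquad h_{stt}=X_sX_t\eta_t,\qquad 2(h_{esa}-h_{ase})=P_e\eta_a-P_a\eta_e.
\end{equation}
If $h=0$, the first formula shows that the normalized $\eta$ vanishes. Thus $\ker\sigma_1=\operatorname{Im}\sigma_0$.

For general $\eta$, substituting \eqref{norm} in \eqref{s2} and \eqref{s3} gives
\[
(\sigma_2'h)_{ttss}=3(X_th_{tss}+X_sh_{stt})=0,\qquad (\sigma_2''h)_{esass}=0.
\]
This holds for every regular $s$, and by continuity for every $s$. The tensor $(\sigma_2'h)_{dabc}$ is symmetric in $d,a$ and in $b,c$, while $(\sigma_2''h)_{edabc}$ is symmetric in $d,b,c$. By polarization, $\sigma_2\sigma_1=0$.

Conversely, let $h\in\mathcal V_2$ satisfy $\sigma_2h=0$, and fix a regular $s$. Put $\eta_a=-X_s^{-2}h_{ass}$. By \eqref{V2}, $h_{sss}=0$, so $\eta_s=0$, and \eqref{norm} gives $(\sigma_1\eta)_{ass}=h_{ass}$. Replacing $h$ by $h-\sigma_1\eta$, we may assume that $h_{ass}=0$ for all $a$. It remains to show that $h=0$.

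From $(\sigma_2'h)_{ttss}=0$ we get $h_{stt}=0$ for all $t$, so $h_{sab}=0$ for all $a,b$. Then \eqref{V2} gives $h_{esa}=-h_{ase}$, while \eqref{s3} gives $h_{esa}=h_{ase}$. Hence $h$ vanishes whenever one of its three arguments is $s$. Taking $d=s$ in \eqref{s2} now leaves $X_sh_{abc}=0$, so $h=0$.
\end{proof}

\end{document}
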